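# The motive and the periods of the mirror bicubic at its rank-two attractor point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Scheidegger proved that the middle cohomology of the mirror bicubic at $w=-1/5832$ splits, and that its Galois representations are those of two newforms of level 54. We prove that these identifications are induced by algebraic cycles over $\mathbb Q$. This gives the period conjecture of Bönisch, Klemm, Scheidegger and Zagier for this fibre up to rational changes of basis, Deligne's conjecture, and the generalized Hodge conjecture. We also prove the conjectured exact values of the holomorphic and logarithmic periods.

## 1. Introduction

Let $X/\mathbb Q$ be the smooth fibre at $w_*=-1/5832$ of the mirror family of the $(3,3)$ complete intersection in $\mathbb P^5$, in the model of [CS]. Let
$$f=\sum a_nq^n=q+2q^2+4q^4+3q^5+29q^7+8q^8+6q^{10}+\cdots$$
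be the newform 54.4.a.c of the LMFDB, and $M(f)$ its motive [Sc]. Let $E/\mathbb Q$ be an elliptic curve attached to the newform $g=$ 54.2.a.a.

**Previous results.** Bönisch, Klemm, Scheidegger and Zagier [BKSZ] found this point. They observed numerically that its period matrix consists of the periods and quasiperiods of $f$ and $g$.

The best theorem so far is due to Chen and Scheidegger [CS]. It says that $h^3(X)$ is a sum of two André motives of rank two, with Galois representations $\rho_f$ and $\rho_g(-1)$. It does not identify their motives, Hodge structures or periods with those of $f$ and $g$. That step is an instance of the Tate conjecture.

The problem of finding such correspondences for attractors is raised in [COES]. Chuang and Tseng [CT] study their consequences for periods and treat a Fermat-type example. For the Hulek–Verrill attractor, Xiao and Wu [XW], following Dummigan [Du], prove the splitting and Galois modularity, again without a correspondence.

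**New results.**

**Theorem A.** *In the category of Grothendieck motives over $\mathbb Q$ (algebraic correspondences with rational coefficients, modulo homological equivalence),*
$$h^3(X)\cong M(f)\oplus h^1(E)(-1).$$

**Corollary.**

1. *Let $P_f$ and $P_g$ be the matrices of periods and quasiperiods of $M(f)$ and $h^1(E)$. In rational Betti and de Rham bases, the period matrix of $H^3(X)$ is $A\cdot\operatorname{diag}(P_f,2\pi iP_g)\cdot B$ with $A,B\in \mathrm{GL}_4(\mathbb Q)$.*
2. *Deligne's conjecture holds for every critical value of $h^3(X)$ and of its two summands.*
3. *The generalized Hodge conjecture holds for $H^3(X)$.*

Part 1 follows by taking realizations. Part 2 follows because the conjecture is known for modular forms [D2, §7]. For part 3, the largest Hodge substructure of level one is the image of $H^1(E)$ under a two-dimensional cycle on $E\times X$, so it is supported on a divisor.

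The next identities were known numerically; see [BKSZ] and [Mc, (4.161)]. Write $H_n=1+\frac12+\dots+\frac1n$.

**Theorem B.**
$$\varpi_0:={}_4F_3\!\left(\tfrac13,\tfrac13,\tfrac23,\tfrac23;1,1,1;-\tfrac18\right)=\frac{9}{2\pi^2}L(f,2),$$
$$\varpi_1:=\sum_{n\ge0}\frac{(3n)!^2}{n!^6}\,\frac{6H_{3n}-6H_n-\log5832}{(-5832)^n}=-\frac94L(f,1).$$
*In particular, the mirror coordinate of the attractor is $\frac12+\frac{\pi i}{4}\frac{L(f,1)}{L(f,2)}$.*

Theorem A uses the results of [CS] listed in §2. Its proof shows that the cycles exist but does not give their equations. The proof of Theorem B is classical analysis, independent of Theorem A and of [CS].

**The idea.** The attractor summand is the cohomology, on the $j$-line, of a product $L\otimes\tilde L$ of two elliptic local systems. It is therefore a summand of the cohomology of $\operatorname{Sym}^2L\otimes L\otimes\tilde L$. A single hypergeometric convolution then does two things. It turns $\operatorname{Sym}^2L$ into the symmetric square on $X_0(3)^+$, and it turns $L\otimes\tilde L$ into a finite local system of congruence type. This lands in the cohomology of weight-four modular forms.

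Integrating K3 periods against algebraic functions is the "fibering out" of [BGK]. Treating character sums as motives follows [DL] and [OY].

## 2. Preliminaries

### Classical formulas

Put
$$F(s)={}_2F_1(\tfrac13,\tfrac23;1;s),\qquad U(x)={}_2F_1(\tfrac1{12},\tfrac5{12};1;x).$$
Let $\lambda=(\eta(3\tau)/\eta(\tau))^4$ and $\Theta=\sum q^{m^2+mn+n^2}$. Define the Hauptmodul $s$ of $\Gamma_0(3)$ by $s/(1-s)=27\lambda^3$. Then [BB]
$$F(s)=\Theta,\qquad q\frac{ds}{dq}=\Theta^2s(1-s),\qquad \eta(\tau)^2\eta(3\tau)^2=\tfrac13\Theta^2\,(s(1-s))^{1/3}.$$

We use two maps from the $s$-line. The first is
$$x=\frac{1728}{j}=\frac{64s(1-s)^3}{(1+8s)^3},\qquad F(s)=(1+8s)^{-1/4}U(x),\qquad U(x)=E_4^{1/4}.\tag{1}$$
The substitution $s\mapsto s'=-1/(8s)$ sends $x$ to $1/x$. Since $1-x=(1-20s-8s^2)^2/(1+8s)^3$, for $-\frac18<s<0$ we get
$$(1+8s)^{-1/4}(1+8s')^{-1/4}\,\frac{ds}s=\frac{(-x)^{1/4}}{2\sqrt2\,\sqrt{1-x}}\,\frac{dx}x.\tag{2}$$

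The second map is
$$x=4s(1-s),\qquad F(s)={}_2F_1(\tfrac16,\tfrac13;1;x).\tag{3}$$
With (3) we use the parametrization
$$r=\sin^2\psi,\qquad s=\sin^23\psi=r(3-4r)^2,\qquad x=\sin^26\psi.\tag{4}$$
The cubic cover $r\mapsto s$ has the ramification of $X_0(6)\to X_0(3)$, and this ramification determines the cover. So $r$ is a Hauptmodul of $\Gamma_0(6)$. The Galois closure $\mathbb C(e^{2i\psi})$ is the function field of $\Gamma_0(3)\cap\Gamma(2)$.

### Results of Chen and Scheidegger

Let $\mathcal E_t$ be the Hesse cubic $t(x_0^3+x_1^3+x_2^3)=x_0x_1x_2$, the universal elliptic curve of level 3. The periods of its residue form $\omega_t$ satisfy the differential equation of $F(s)$, where $s=27t^3$.

Put $t'=-1/(18t)$, so that $27t'^3=s'$. Let $W$ be the fibre product with fibres $\mathcal E_t\times\mathcal E_{t'}$, and put $\Omega=\omega_t\wedge\omega_{t'}\wedge dt/t$. We use the following facts from [CS, §§3, 5, 6].

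- **(a)** The two pencils have only $I_3$ singular fibres, at disjoint sets of points. The threefold $W$ is smooth, projective and Calabi–Yau.
- **(b)** The group $\Gamma=\mathrm{SL}_2(\mathbb F_3)$ acts on $W$ through automorphisms of the two pencils preserving the zero sections. Its centre acts by $(-1,-1)$, and $\Gamma/\{\pm1\}$ is the Galois group of $t\mapsto j$. It fixes $\Omega$, and $V_1=H^3(W)^\Gamma$ has dimension 2. An element $\phi\in\Gamma$ of order 3 covers $t\mapsto e^{2\pi i/3}t$ and fixes $\omega_t$ and $\omega_{t'}$.
- **(c)** An algebraic correspondence over $\mathbb Q$ identifies $H^3(X)$ with an orthogonal sum $V_1\oplus V_2\subset H^3(W)$ of nondegenerate planes. Both planes are cut out by rational combinations of graphs of automorphisms, and these combinations are defined over $\mathbb Q$.
- **(d)** $V_{1,\ell}^{ss}\cong\rho_{f,\ell}$ and $V_{2,\ell}^{ss}\cong\rho_{g,\ell}(-1)$.

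All cohomology of $X$ and $W$ outside degree 3 is algebraic, so their Künneth projectors are algebraic. The correspondence in (c) has an algebraic inverse, by transposition and Cayley–Hamilton. Hence $h^3(X)\cong M_1\oplus M_2$ as Grothendieck motives, where $M_i\subset h^3(W)$ has realization $V_i$.

Since $2$ exactly divides $54$, neither $f$ nor $g$ has complex multiplication. So the Zariski closure of the image of any open subgroup of $G_{\mathbb Q}$ contains $\mathrm{SL}_2$ [Ri]. In particular, (d) holds without semisimplification, and $M_i$ has only scalar endomorphisms over $\overline{\mathbb Q}$.

## 3. Hypergeometric identities between motives

### Conventions

Let $k=\overline{\mathbb Q}\subset\mathbb C$. For a $k$-variety $B$, let $C(B)$ be the Grothendieck ring of constructible motives on $B$ with $\overline{\mathbb Q}$-coefficients [CD].

We write its elements as functions on $B$. Tensor product is multiplication, pullback is substitution, and $p_!$ is summation over the fibres of $p$. By base change, the projection formula and localization, these sums obey the usual rules for character sums. In particular, identities may be checked on the strata of a partition. An isomorphism of Chow motives at the generic point of $B$ spreads out to a dense open subset.

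All exponents lie in $\frac1{12}\mathbb Z/\mathbb Z$. For a function $h$, let $h^\alpha$ be the Kummer motive, extended by zero where $h$ is not a unit. It is trivial when $h$ is a nonzero constant. We have $\sum_{t\in\mathbb G_m}t^\alpha=0$ for $\alpha\ne0$. Put $\mathbb L=\sum_{\mathbb A^1}1$.

Let $\chi_3$ and $\chi_4$ be rank-one summands of $h^1$ of the elliptic curves with $j=0$ and $j=1728$. Put
$$\mathcal T=\{\chi_3^a\chi_4^b\mathbb L^c\}\cong\mathbb Z^3,\qquad R=\mathbb Z[\mathcal T]\subset C(k).$$
The letters $T,T',T_i$ denote elements of $\mathcal T$, which may change from one formula to the next.

The Jacobi sum $J(\alpha,\beta)=\sum_tt^\alpha(1-t)^\beta$ lies in $\mathcal T$ if $\alpha,\beta,\alpha+\beta\neq0$. Indeed, it is a rank-one summand of $h^1$ of the Fermat curve of degree 12, and every CM type of $\mathbb Q(\zeta_{12})$ is induced from $\mathbb Q(i)$ or $\mathbb Q(\sqrt{-3})$. In the remaining cases it lies in $\mathbb Z[\mathbb L]$.

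Distinct elements of $\mathcal T$ have distinct $\ell$-adic characters on every small open subgroup of $G_{\mathbb Q}$. Taking multiplicity spaces gives the following principle.

**(P)** *In an $R$-linear relation between motives whose generic local systems are irreducible, a term whose local system differs from all the others has coefficient zero.*

On $\mathbb G_m$, let $*$ be multiplicative convolution, with unit $\delta$ supported at $1$. For $\alpha\ne\beta$ put $\langle\alpha,\beta\rangle=x^\alpha(1-x)^{\beta-\alpha}$, and define
$$H(\alpha_1,\dots,\alpha_n;\beta_1,\dots,\beta_n)=\langle\alpha_1,\beta_1\rangle*\dots*\langle\alpha_n,\beta_n\rangle .$$
If no $\alpha_i$ equals any $\beta_j$, its local system is the irreducible hypergeometric one whose solutions behave like $x^{\alpha_i}$ at $0$ and like $x^{\beta_j}$ at $\infty$ [Ka, Ch. 8]. Multiplication by $x^e$ adds $e$ to all parameters, and $\langle\alpha,\beta\rangle(1/x)=\langle-\beta,-\alpha\rangle(x)$.

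Put $\epsilon=(1-x)^{1/2}$ and $N=\sum_eR\,x^e$. The module $N$ is stable under convolution with each $\langle\alpha,\beta\rangle$. The sign $\equiv$ means congruence modulo $N$.

### The identities

**Lemma 1 (star–triangle relation).** *Let $l_1,l_2,l_3$ be a family of nonzero linear forms on $\mathbb P^1$, with determinants $d_{ij}$. Let $p_1+p_2+p_3=0$ with all $p_i\ne0$. Where the $d_{ij}$ do not all vanish,*
$$\sum_{\mathbb P^1}l_1^{p_1}l_2^{p_2}l_3^{p_3}=J(p_1,p_2)\,d_{23}^{-p_1}d_{13}^{-p_2}d_{12}^{-p_3}.$$
*At a $k$-point where they all vanish, the sum is $\mathbb L$.*

*Proof.* If the three zeros are distinct, substitute $w=-d_{23}l_1/(d_{12}l_3)$. If exactly two coincide, we are summing a nontrivial Kummer motive over $\mathbb G_m$, and both sides vanish. If all three coincide, we are summing $1$ over $\mathbb A^1$. ∎

Apply this to $(t,1-t,t-x)$ and to $(1-t,1-t,t-x)$, and remove the terms $t=0,\infty$. We get
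$$\langle\alpha,\beta\rangle*\langle\beta,\gamma\rangle=T\langle\alpha,\gamma\rangle-x^\beta\quad(\alpha\ne\gamma),\qquad \langle\alpha,\beta\rangle*\langle\beta,\alpha\rangle=\mathbb L\delta-x^\alpha-x^\beta.\tag{5}$$

Let $D_b(x)=\sum w^b$, summed over the solutions of $4w/(1+w)^2=x$. Then $D_b=D_{-b}$, $D_0=1+\epsilon$ and $D_b^2=D_{2b}+D_0-\delta$.

**Lemma 2.** *If $2b\neq0$, then $H(b,-b;0,\frac12)=T\,D_b$.*

*Proof.* Completing the square gives
$$D_b*\langle0,b\rangle\equiv\sum_{w\in\mathbb A^1}\Big(w-\frac{x(1+w)^2}4\Big)^b=x^{-b}\sum_{y\in\mathbb A^1}(1+y^{1/2})(1-x-y)^b=J(\tfrac12,b)\,\langle-b,\tfrac12\rangle.$$
Convolving with $\langle b,0\rangle$ and using (5) gives the claim modulo $N$. The error term vanishes by (P). ∎

The next lemma is a motivic product formula of Cayley–Orr type (compare [Ba, Ch. 10]).

**Lemma 3.** *Put $A_i=\alpha_i+\alpha_i'$ and $B_i=\beta_i+\beta_i'$. Suppose $A_i\ne B_i$ and $A_1+A_2=B_1+B_2$. Consider the pointwise products*
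$$u=H(\alpha_1,\alpha_2;\beta_1,\beta_2)\,H(\alpha_1',\alpha_2';\beta_1',\beta_2'),$$
$$v=H(B_1-\alpha_1',\alpha_2;\beta_1,A_2-\beta_2')\,H(\alpha_1',B_2-\alpha_2;A_1-\beta_1,\beta_2').$$
*Then $(u+T\delta)*H(B_1,B_2;A_1,A_2)\equiv Tv+\mathbb L^2\delta$.*

*Proof.* Define
$$\Phi_{i,z}(y)=\langle\alpha_i,\beta_i\rangle(zy)\,\langle\alpha_i',\beta_i'\rangle(y),\qquad \Psi_{i,z}(y)=\langle\alpha_i,A_i-\beta_i'\rangle(zy)\,\langle B_i-\alpha_i,\beta_i'\rangle(y).$$
Taking for $z$ the ratio of the two summation variables in $u$ gives $u=\sum_z\Phi_{1,z}*\Phi_{2,1/z}$.

Lemma 1 for the forms $(1-zt,1-t,t-y)$ gives
$$\Phi_{i,z}*\langle B_i,A_i\rangle+z^{\alpha_i}y^{A_i}+z^{\beta_i}y^{B_i}=T_i(1-z)^{B_i-A_i}\Psi_{i,z}+\mathbb L\,\delta(z)\delta(y).$$
The two monomials are the terms $t=0,\infty$.

Convolve the identity for $(1,z)$ with the one for $(2,1/z)$, and sum over $z$. The monomials contribute elements of $N$, because $\sum_{z,y}z^ey^{e'}\Phi_{i,z}(y)$ is a product of two Jacobi sums. Thus
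$$u*H(B_1,B_2;A_1,A_2)\equiv T_1T_2\sum_{z\ne1}z^{B_1-A_1}\Psi_{1,z}*\Psi_{2,1/z}+\mathbb L^2\delta.$$
Now $z^{B_1-A_1}\Psi_{1,z}(y)=\langle B_1-\alpha_1',\beta_1\rangle(zy)\,\langle\alpha_1',A_1-\beta_1\rangle(y)$, so the sum over all $z$ is $v$. The missing term $z=1$ is $H(B_1,B_2;A_1,A_2)$. ∎

An irreducible $H$ of rank two is, at the generic point, a summand of $h^1$ of a cyclic cover of $\mathbb P^1$. The next lemma therefore applies to it.

**Lemma 4.** *Let $K$ be the function field of a curve over $k$, and $\mathcal E/K$ a non-isotrivial elliptic curve. A summand of $h^1$ of a curve over $K$ which has the local system of $\mathcal E$ is isomorphic to $h^1(\mathcal E)$.*

*Proof.* Let $\mathbb E$ and $\mathbb V$ be the weight-one variations of $\mathcal E$ and of the curve. By the theorem of the fixed part, $\operatorname{Hom}(\mathbb E,\mathbb V)$ is a Hodge structure of weight zero. Since $\mathbb E$ is absolutely irreducible, $\operatorname{Hom}(\mathbb E,\mathbb V)\otimes\mathbb E$ embeds in $\mathbb V$. This forces type $(0,0)$. So all maps of local systems between $\mathbb E$ and $\mathbb V$ are linear combinations of homomorphisms of abelian schemes [D1, 4.4.3]. ∎

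For $a\in\{\frac1{12},\frac16\}$ put
$$L_a=H(0,0;-a,a+\tfrac12),\qquad S_a=H(0,0,0;\tfrac12,2a,-2a).$$
By (1), (3) and Lemma 4, $L_a$ becomes $h^1(\mathcal E_t)$ over a finite extension of $k(x)$. Its determinant is therefore $\mathbb L$ times a finite character, and the Wronskian shows that this character is $\epsilon$. We write $\operatorname{Sym}^nL_a$ for the summand of $L_a^{\otimes n}$ whose local system is the symmetric power.

**Lemma 5 (Clausen's formula).** *On a dense open set, $\operatorname{Sym}^2L_a=T\,S_a$.*

*Proof.* Apply Lemma 3 to $u=L_a^2$. By Lemma 2,
$$v=H(-a,a;0,\tfrac12)^2=T'(D_{2a}+1+\epsilon-\delta).$$
Convolve the identity of Lemma 3 with $G=H(0,0;-2a,2a)$. We have $G*\epsilon=S_a$, and $G*D_{2a}\equiv T\epsilon$ by Lemma 2 and (5). Hence, away from $x=1$,
$$\operatorname{Sym}^2L_a+\mathbb L\epsilon=L_a^2=T_1S_a+T_2\epsilon+cG+\sum_ec_ex^e,\qquad c,c_e\in R.$$
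By (P), $T_2=\mathbb L$ and $c=c_e=0$. ∎

## 4. Proof of Theorem A

### Counting copies of $M_1$

A constructible motive $Q$ over $k$ has a weight complex, which is a complex of Chow motives, and the weight complex functor is exact [GS, Bo]. Numerical motives form a semisimple abelian category [Ja]. Let $w^i(Q)$ be the cohomology of the weight complex in that category.

Triangles give long exact sequences for the $w^i$. A Chow motive has only $w^0$. For a variety $Y$, the motive $\sum_Y1$ lies in the triangulated subcategory generated by motives of smooth projective varieties of dimension at most $\dim Y$.

Let $\mu^i(Q)$ be the number of simple summands of $w^i(Q)$ of the form $M_1\otimes T$ with $T\in\mathcal T$. Then $\mu=\sum(-1)^i\mu^i$ is a homomorphism $C(k)\to\mathbb Z$, and $\mu(Tc)=\mu(c)$.

If $M_i\otimes T$ is a numerical summand of $h(Y)(n)$, then it is a homological summand. To see this, lift the inclusion and the projection to cycles. Their composite is a scalar, and its trace is nonzero.

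Call $Q$ *small* if it lies in the thick subcategory generated by the $h(Y)(n)$, where $Y$ is a product of smooth projective varieties of dimension at most 2. Elements of $\mathcal T$ are small. So are sums of Kummer motives over curves and surfaces, and tensor products of these.

**Lemma 6.** *If $Q$ is small, then $\mu^i(Q)=0$ for all $i$.*

*Proof.* Suppose not. Then over some number field, $V_{1,\ell}$ lies in the Tannakian category generated by finitely many groups $H^m(Y_i)$ with $\dim Y_i\le2$. Let $G$ be their $\ell$-adic algebraic monodromy group.

The Hodge–Tate cocharacter acts on $\operatorname{Lie}G\subset\bigoplus\operatorname{End}H^m(Y_i)$ with weights in $[-2,2]$. But the image of $\operatorname{Lie}G$ in $\operatorname{End}V_{1,\ell}$ contains $\mathfrak{sl}_2$, on which the weights are $0,\pm3$. This is a contradiction. ∎

From now on write $L=L_{1/12}$, $S=S_{1/12}$ and $S^+=S_{1/6}$, and put
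$$\tilde L=x^{1/4}L(1/x)=H(\tfrac13,\tfrac23;\tfrac14,\tfrac14),\qquad u=L\tilde L.$$
Lemma 3 applies with $(A_1,A_2)=(\frac13,\frac23)$ and $(B_1,B_2)=(\frac16,\frac56)$. By Lemma 2,
$$v=H(-\tfrac16,0;-\tfrac1{12},\tfrac5{12})\,H(\tfrac13,-\tfrac16;\tfrac5{12},\tfrac14)=T\,x^{1/4}D_{1/12}(x)\,D_{1/12}(1/x).\tag{6}$$
All stalks of $L,\tilde L,S,S^+$ and $v$ are small. When computing $\mu$ of a sum over $x$, we may therefore omit finitely many points.

### Step 1: $\mu(\sum_xSu)>0$

Generically we have
$$\operatorname{Sym}^2L\otimes L\otimes\tilde L\cong\mathbb L\epsilon u\ \oplus\ (\operatorname{Sym}^3L\otimes\tilde L).$$
By Lemma 5, it suffices to show that the first summand contributes positively and the second nonnegatively.

*The first summand.* By (b), $h^1(\mathcal E_t)\otimes h^1(\mathcal E_{t'})$ descends to a motive $P$ over $k(x)$, with $x$ as in (1). The relative form $\Omega/(dx/x)$ is $\Gamma$-invariant. By (2), its periods span the functions
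$$x^{1/4}(1-x)^{-1/2}\,y_1(x)\,y_2(1/x),$$
where $y_1,y_2$ solve the equation of $U$. Since the local system of $P$ is self-dual, $P$ and $\epsilon u$ have isomorphic local systems. These stay irreducible on every finite cover, because $\mathcal E_t$ and $\mathcal E_{t'}$ are not isogenous, by (a).

Over a finite Galois extension of $k(x)$, Lemma 4 gives isomorphisms $L\cong h^1(\mathcal E_t)$ and $\epsilon\tilde L\cong h^1(\mathcal E_{t'})$. Each is unique up to a scalar, so the Galois group multiplies their tensor product by a character. The comparison of local systems shows that this character is trivial. Hence $\epsilon u\cong P$.

Let $\iota_1,\iota_2$ be the inversions on the two factors of $W$. They commute with $\Gamma$ and negate $\Omega$. Up to finitely many fibres, which are small, $\sum_xP$ is the summand of $h(W)^\Gamma$ on which $\iota_1=\iota_2=-1$. This Chow motive contains $M_1$. Thus $\mu(\sum_x\epsilon u)\ge1$.

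*The second summand.* Choose a finite cover $C$ of the $t$-line over which $L\cong h^1(\mathcal E_t)$ and $\tilde L\cong h^1(\mathcal E_{t'})$. The two minimal elliptic surfaces over $C$ are semistable, with disjoint sets of bad fibres.

Take Deligne's desingularization of the triple fibre power of the first surface (see [Sc, §§2–3]). It is obtained by blowing up toric strata, so its singular fibres are finite disjoint unions of tori. Let $Z$ be its fibre product with the second surface. Then $Z$ is smooth and projective. Every fibre of $Z\to C$ is a disjoint union of products of tori and elliptic curves, and so is small.

After omitting finitely many points, $Q=\sum_x\operatorname{Sym}^3L\otimes\tilde L$ is a direct summand of $\sum_{Z^\circ}1$, where $Z^\circ$ is the complement of finitely many fibres. The localization sequence and Lemma 6 give $\mu^i(\sum_{Z^\circ}1)=\mu^i(h(Z))=0$ for $i\ne0$. Hence $\mu(Q)=\mu^0(Q)\ge0$.

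### Step 2: $\mu(\sum_xS^+v)=\mu(\sum_xSu)$

Multiply the identity of Lemma 3 by $S^+$ and sum over $x$. Elements of $N$ contribute elements of $R$. The reflection of $H(\frac16,\frac56;\frac13,\frac23)$ under $x\mapsto1/x$ is $\check H=\langle\frac23,\frac56\rangle*\langle\frac13,\frac16\rangle$. So, modulo classes of small motives,
$$T\sum_xS^+v=\sum_x(S^+*\check H)\,(u+T\delta).$$
By (5),
$$S^+*\check H=T'S+c_1x^{1/3}+c_2x^{2/3},\qquad c_1,c_2\in R.$$
Its stalk at $1$ is small. It remains to treat $\sum_xx^eu$ for $e=\frac13,\frac23$.

This sum equals $(L*x^cL)(1)$, where $c=-e-\frac14\in\{\frac5{12},\frac1{12}\}$. One convolution factor of $x^cL$ is $\langle c,0\rangle$. By (5), it combines with the factor $\langle0,-\frac1{12}\rangle$ of $L$. Up to $\mathcal T$ and modulo $R$, what remains is a stalk of a triple convolution. That is a sum over a surface, and so is small.

### Step 3: the modular curve

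Now view $x$ as the modular function (3). By (4), the local system of the Artin motive in (6) is spanned by
$$(\sin6\psi)^{1/2}(\tan3\psi)^{\pm1/6}e^{\pm i\psi}=\sqrt2\,(\tan3\psi)^{1/2\pm1/6}\cos3\psi\;e^{\pm i\psi},$$
with independent signs. These functions lie in $\mathbb C(\lambda^{1/2},e^{2i\psi})$. They are therefore modular functions for some $\Gamma(n)$ with $3\mid n$.

On $Y(n)$, Lemma 4 identifies $L_{1/6}$ with $h^1$ of the universal elliptic curve. By Lemma 5, up to $\mathcal T$ and small terms, $\sum_xS^+v$ is thus the class of a direct summand of $\sum_{Y^\circ}1$. Here $Y^\circ$ is a dense open subset of the smooth projective Kuga–Sato threefold $Y$ of level $n$, and its complement is small.

Steps 1 and 2 now show that some $M_1\otimes T$ is a homological summand of $h(Y)$.

The Hodge degrees of this summand differ by 3. So it contains a nonzero holomorphic 3-form, that is, a cusp form of weight four. Elements of $\mathrm{GL}_2^+(\mathbb Q)$ act on the tower of Kuga–Sato threefolds by algebraic correspondences over $k$. By newform theory, there is therefore a nonzero morphism $M_1\otimes T\to M(f')$ for some newform $f'$ of weight four.

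It follows that $\rho_f\otimes T\cong\rho_{f'}$ on an open subgroup of $G_{\mathbb Q}$. Determinants give $T^2=1$, so $T=1$. By Schur's lemma, $\rho_{f'}$ is then a twist of $\rho_f$ by a Dirichlet character. Twisting is a linear combination of rational translations of $\tau$, so it is algebraic. Composing with it and with a degeneracy map gives a nonzero morphism $M_1\to M(f)$ over $k$.

### Step 4: the summand $M_2$

The space of numerical morphisms $M_2\to h(W)$ is a nonzero representation of $\Gamma$. It has no invariants, because $h^3(W)^\Gamma=M_1$. The conjugates of $\phi$ generate $\Gamma$, so $\phi$ acts nontrivially on this space. Thus $M_2$ occurs in the complement $h(W)'$ of the $\phi$-invariants.

We claim that $M_2$ is a numerical summand of some $h(Y)(n)$ with $\dim Y\le2$. Suppose not. Define $\mu_2$ like $\mu$, but counting only copies of $M_2$. Then $\mu_2$ vanishes on $R$ and on the thick subcategory generated by these $h(Y)(n)$.

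By (b) and Lemma 4, $h^1(\mathcal E_t)$ descends along $\phi$ to $\mathcal F(s)$, where $\mathcal F=H(0,0;\frac13,\frac23)$. Likewise $h^1(\mathcal E_{t'})$ descends to $\mathcal F(s')$. Single fibres of $W$, and the relative Künneth components other than $h^1\otimes h^1$, do not contribute to $\mu_2$. Hence
$$\mu_2(h(W)')=\sum_{e=\pm1/3}\mu_2\Big((x^e\mathcal F*\mathcal F)(-\tfrac18)\Big).$$
By (5),
$$x^e\mathcal F*\mathcal F=\langle e,2e\rangle*\langle e,0\rangle*\langle0,e\rangle*\langle0,2e\rangle\equiv\mathbb L\,H(e,0;2e,2e).$$
The stalks of the right side are Tate twists of sums over curves. So $\mu_2(h(W)')=0$, a contradiction.

Thus $M_2$ is a homological summand of $h(Y)(n)$ for some surface $Y$. It has weight 3, and $h^3(Y)\cong h^1(Y)(-1)$. So $M_2(1)$ is a summand of $h^1$ of an abelian variety. By (d) and Faltings' theorem [Fa], there is a nonzero morphism $M_2\to h^1(E)(-1)$ over $k$.

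### Step 5: descent to $\mathbb Q$

Let $N_1=M(f)$ and $N_2=h^1(E)(-1)$. We have found nonzero morphisms $M_i\to N_i$ over $k$ with $\overline{\mathbb Q}$-coefficients. So there are also nonzero ones with rational coefficients.

The $\ell$-adic realization of such a morphism commutes with an open subgroup of $G_{\mathbb Q}$. By Schur's lemma it is a multiple of the isomorphism in (d), so it commutes with all of $G_{\mathbb Q}$. Averaging the cycle over its Galois conjugates therefore does not change its class, and the morphism is defined over $\mathbb Q$.

Both sides have rank two and carry nondegenerate alternating pairings. So a rational multiple of the transposed cycle is an inverse. This proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 Periods as integrals on the $j$-line

For $\xi>0$, define $y(\xi)>\frac{\sqrt3}2$ by $1728/j(\frac12+iy)=-\xi$. Put $u_0(\xi)=U(-\xi)$, $u_1=yu_0$ and $\theta=\xi\,d/d\xi$. The formula $q\,dj/dq=-jE_6/E_4$ gives
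$$u_0^2\,\theta y=-\frac1{2\pi\sqrt{1+\xi}}.\tag{7}$$
Define
$$A_{mn}=\int_0^\infty u_m(\xi)\,u_n(1/\xi)\,\frac{\xi^{1/4}}{\sqrt{1+\xi}}\,\frac{d\xi}\xi=A_{nm}.$$

**Lemma 7.** $\displaystyle\varpi_0=\frac{3A_{00}}{4\sqrt2\,\pi},\qquad\varpi_1=-\frac{3A_{10}}{2\sqrt2},\qquad A_{11}=\frac74A_{00}.$

*Proof.* For $\nu>-\frac13$ we have the standard Mellin transform
$$c(\nu):=\frac{\Gamma(1+3\nu)}{27^\nu\,\Gamma(1+\nu)^3}=\frac{\sqrt3}{2\pi}\int_1^\infty F(1-s')\,s'^{-\nu}\,\frac{ds'}{s'}.$$
The numbers $\varpi_0$ and $\varpi_1$ are the value and derivative at $\nu=0$ of $\sum_n(-1)^nc(n+\nu)^2\,8^{-n-\nu}$.

Replace one factor $c$ by the integral and put $s=-1/(8s')$. The remaining series is $\sum_n(-1)^nc(n+\nu)|s|^{n+\nu}$. At $\nu=0$ its value is $F(s)$. Its derivative is the solution $\log|s/27|+o(1)$ of the equation of $F$, namely $-2\pi yF(s)$.

Also $F(1-s')=\sqrt3\,(1+8s')^{-1/4}u_0(1/\xi)$, since both sides are solutions that are holomorphic and equal to 1 at $s'=1$. Now (1) and (2) give the first two formulas.

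For the third, consider $P=(\tau+i)U$ and $Q=(\tau-i)U/\sqrt{1-x}$ on $0<x<1$, where $\tau\in i(1,\infty)$. Both are invariant under $\tau\mapsto-1/\tau$ near $\tau=i$. So they extend holomorphically to $\mathbb C\setminus(-\infty,0]$, and they are purely imaginary for $x>0$. Hence
$$\int_0^\infty P(x)\,Q(1/x)\,x^{-1/4}\,\frac{dx}x$$
is real.

The function multiplying $dx/x$ decays like a power at $0$ and $\infty$. Rotate the path to the upper side of the negative axis. There $\tau(x)=\frac12+iy(\xi)$ and $\tau(1/x)=-\frac12+iy(1/\xi)$, and the integral becomes
$$e^{-\pi i/4}\left(\tfrac34A_{00}-A_{11}-iA_{00}\right).$$
This is real only if $A_{11}=\frac74A_{00}$. ∎

### 5.2 The newform

For the rest of the paper $j\in\{1,2\}$ is an index. Put $f_j=\sum_{n\equiv j\,(3)}a_nq^{n/3}$. Since $a_{3n}=0$, we have $f(\tau/3)=f_1+f_2$.

**Lemma 8.** *In the notation (4),*
$$f_1=\tfrac14\Theta^4\lambda\cos3\psi\,(3\cos\psi+\cos5\psi),\qquad f_2=\tfrac34\Theta^4\lambda^2\,\frac{\cos^23\psi}{\sin3\psi}\,(3\sin\psi+\sin5\psi).$$
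*Moreover $f_j(-1/(6\tau))=36\tau^4f_j(\tau)$, and $f_j+f_j|\gamma+f_j|\gamma^2=0$ for $\gamma=\left(\begin{smallmatrix}2&-1\\3&-1\end{smallmatrix}\right)$.*

*Proof.* The form $f(\tau/3)$ is modular for $\Gamma_0(18)\cap\Gamma^0(3)$. This group is normal in $\Gamma_0(6)$, with quotient $(\mathbb Z/3)^2$. The quotient is generated by $\mathsf A:\tau\mapsto\tau+1$ and $\mathsf B=w_6\mathsf Aw_6^{-1}$, where $w_6\tau=-1/(6\tau)$. Its characters are the multipliers of $s^{m/3}(1-s)^{n/3}$. Such a multiplier takes the values $(\omega^m,\omega^{2n})$ on $(\mathsf A,\mathsf B)$, where $\omega=e^{2\pi i/3}$.

For $p>3$, the $q$-expansion gives $\mathsf AT_p=T_p\mathsf A^p$ for the Hecke operator $T_p$. The same holds for $\mathsf B$, since $w_6$ corresponds to the Fricke involution of level 54. So $\mathsf{AB}+(\mathsf{AB})^{-1}$ commutes with every $T_p$. By multiplicity one, $f(\tau/3)$ is an eigenvector of it.

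The form $f(\tau/3)$ has no $\mathsf A$-invariant component. Being a $w_6$-eigenform, it has no $\mathsf B$-invariant component either. So either each $f_j$ has multiplier $(\omega^j,\omega^{-j})$, or each has multiplier $(\omega^j,\omega^j)$.

In the first case
$$\frac{f_1}{\eta(\tau)^2\eta(3\tau)^2}=1+6q+42q^2+96q^3+\cdots$$
would lie in $M_2(\Gamma_0(6))$, because the denominator has order less than 1 at each cusp. But every form $\sum b_nq^n$ in that space satisfies $24b_0+5b_1=2b_2+b_3$, as one checks on the basis $2E_2(2\tau)-E_2(\tau)$, $\Theta(\tau)^2$, $\Theta(2\tau)^2$. So the second case holds, and $f_j$ has the multiplier of $\lambda^j$.

The claimed expressions equal
$$\Theta^4\lambda\,(1-r)(1-4r)(1-3r+4r^2),\qquad 3\Theta^4\lambda^2\,\frac{(1-r)(1-4r)^2(2-5r+4r^2)}{3-4r}.$$
At the cusps $r=0,\frac34,1,\frac14$, the function $\lambda$ has orders $\frac13,\frac23,-\frac13,-\frac23$. At the pole of $r$, the form $\Theta$ vanishes. So both expressions are cusp forms with the required multipliers.

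A nonzero such form has four zeros in total, and the fractional parts of its orders at the cusps add up to 2. It is therefore determined by its first three coefficients. We have
$$\Theta^4=1+24q+216q^2+\cdots,\qquad r=3q-21q^2+\cdots,\qquad\lambda=q^{1/3}(1+4q+14q^2+\cdots).$$
The two expressions begin $q^{1/3}(1+4q+29q^2)$ and $q^{2/3}(2+3q+8q^2)$, as do $f_1$ and $f_2$.

The involution $w_6$ preserves each multiplier, so $f_j|w_6=\pm f_j$. On the imaginary axis $0<r<\frac14$, so $f_j>0$ there, and the sign is $+$.

Finally, $\gamma$ fixes $\rho=\frac12+\frac i{\sqrt{12}}$, so it fixes $\lambda$ as well as $\Theta^4$. It permutes the three values of $r$ over $s$ cyclically, that is, by $\psi\mapsto\psi\pm\frac{2\pi}3$. The trigonometric formulas show that the three translates sum to zero. ∎

Put $\zeta=e^{\pi ij/3}$ and
$$I_j=\zeta^{-1}\int_{1/\sqrt{12}}^\infty\left(y^2-\tfrac1{12}\right)f_j(\tfrac12+iy)\,dy.$$

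**Lemma 9.** $\displaystyle I_1+I_2=\frac{7L(f,2)}{4\sqrt3\,\pi^2},\qquad I_1-I_2=\frac{L(f,1)}{8\pi}.$

*Proof.* Define the real numbers
$$\Lambda_j(m)=\int_0^\infty f_j(iy)\,y^{m-1}dy,\qquad K_j(m)=\zeta^{-1}\int_0^\infty f_j(\tfrac12+iy)\,y^{m-1}dy.$$
Then $\Lambda_1(m)+\Lambda_2(m)=\Gamma(m)(3/2\pi)^mL(f,m)$. Lemma 8 and $a_{2n}=2a_n$ give
$$\Lambda_j(1)=6\Lambda_j(3),\qquad K_j(m)=(-1)^j\big(2^{2-m}\Lambda_{3-j}(m)-\Lambda_j(m)\big).\tag{8}$$

Integrating the relation $f_j+f_j|\gamma+f_j|\gamma^2=0$ from $0$ to $i\infty$ gives
$$\int_0^{i\infty}f_j\,d\tau+\int_1^{2/3}(3\tau-2)^2f_j\,d\tau+\int_{1/2}^{1/3}(3\tau-1)^2f_j\,d\tau=0.$$
Using $w_6$ and translation, we find
$$\int_1^{2/3}(3\tau-2)^2f_j\,d\tau=6i\zeta^3K_j(3),\qquad\int_0^{1/3}(3\tau-1)^2f_j\,d\tau=6i\zeta^{-1}K_j(3).$$
Route the third integral along $\frac12\to i\infty\to0\to\frac13$. Since $\zeta^3+\zeta^{-1}=-\zeta$, the relation becomes
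$$6i\Lambda_j(2)+9\Lambda_j(3)+\zeta\big(\tfrac14K_j(1)+3iK_j(2)-15K_j(3)\big)=0.$$
Divide by $\zeta$, take imaginary parts and use (8):
$$\tfrac{\sqrt3}4\Lambda_1(1)=2\Lambda_1(2)-\Lambda_2(2),\qquad\tfrac{\sqrt3}4\Lambda_2(1)=\Lambda_1(2)-2\Lambda_2(2).\tag{9}$$

The polynomial $3\tau^2-3\tau+1$ is $\gamma$-invariant in weight $-2$, and $\gamma$ permutes $0,1,\frac12$. So the integrals of $(3\tau^2-3\tau+1)f_j\,d\tau$ from $\rho$ to these three cusps sum to zero. For this form, therefore,
$$3\int_\rho^{i\infty}=\int_0^{i\infty}+\int_1^{i\infty}+\int_{1/2}^{i\infty}.$$
After division by $i\zeta$, this reads
$$-9I_j=(\zeta+\zeta^{-1})\big(\Lambda_j(1)-3\Lambda_j(3)\big)-3\sqrt3\,\Lambda_j(2)+\tfrac14K_j(1)-3K_j(3).$$
By (8), $9I_j=3\sqrt3\,\Lambda_j(2)-\frac14(\Lambda_1(1)-\Lambda_2(1))$. Now apply (9). ∎

### 5.3 The transformation

The next lemma is the analytic counterpart of Steps 1–3.

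**Lemma 10.** $12\sqrt6\,\pi I_j=A_{11}-(-1)^j\frac{\sqrt3}2A_{10}$.

*Proof.* **An integral operator.** Put
$$m(\nu)=\frac{\Gamma(\nu+\frac13)\Gamma(\nu+\frac23)}{\Gamma(\nu+\frac16)\Gamma(\nu+\frac56)}={}_2F_1(\tfrac16,-\tfrac12;\nu+\tfrac13;1).$$
Writing the terms of this series as beta integrals gives $m(\nu)=\int t^\nu\,d\kappa(t)$ for $\nu\ge0$. Here $\kappa$ is the finite signed measure on $(0,1]$ given by
$$\kappa=\delta_1-\tfrac1{12}\,t^{-2/3}\,{}_2F_1(\tfrac76,\tfrac12;2;1-t)\,dt.$$
Define $\mathcal Hh(\xi)=\int h(\xi t)\,d\kappa(t)$ and $\mathcal H^*h(\xi)=\int h(\xi/t)\,d\kappa(t)$. These operators multiply $\xi^\nu$ and $\xi^{-\nu}$, respectively, by $m(\nu)$.

**A product formula.** Abbreviate ${}_2F_1(a,b;c;x)$ to $[a,b;c]$. Suppose $a+b+a'+b'=c+c'$, and write $[a,b;c]\,[a',b';c']=\sum g_nx^n$. Then
$$\sum_n\frac{(c)_n(c')_n}{(a+b')_n(a'+b)_n}\,g_nx^n=[a,c'-a';a+b']\,[a',c-a;a'+b].\tag{10}$$
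Indeed,
$$g_n=\frac{(a')_n(b')_n}{(c')_n\,n!}\,{}_4F_3(-n,a,b,1-c'-n;\ 1-a'-n,c,1-b'-n;\ 1),$$
and this series is balanced. Whipple's transformation [DLMF, 16.4.14], with the parameters in this order, gives the $n$th coefficient of (10).

Put $e=j/3$, $b=e-\frac14$ and $z=[b,b;2e]$. Consider
$$G_j=3z\,xU'+U\,(xz'+ez)=\tfrac14\,[\tfrac{13}{12},\tfrac5{12};1]\,[b,b;2e]+b\,[\tfrac1{12},\tfrac5{12};1]\,[b,b+1;2e].$$
Formula (10) applies to both products, with the same multiplier $m(e+n)/m(e)$. The resulting functions are elementary [DLMF, §15.4(i)]. Take $x=\sin^26\psi$. For $j=1$ we get
$$\tfrac14[\tfrac{13}{12},\tfrac7{12};\tfrac76][\tfrac1{12},-\tfrac1{12};\tfrac12]+\tfrac1{12}[\tfrac1{12},\tfrac7{12};\tfrac76][\tfrac1{12},\tfrac{11}{12};\tfrac12]=\frac{3\cos\psi+\cos5\psi}{12\,(\cos3\psi)^{1/3}\cos6\psi}.$$
For $j=2$ we get
$$\tfrac14[\tfrac{13}{12},\tfrac{11}{12};\tfrac32][\tfrac5{12},-\tfrac1{12};\tfrac56]+\tfrac5{12}[\tfrac1{12},\tfrac{11}{12};\tfrac32][\tfrac5{12},\tfrac{11}{12};\tfrac56]=\frac{(\cos3\psi)^{1/3}(3\sin\psi+\sin5\psi)}{2\sin6\psi\cos6\psi}.$$
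By Lemma 8, both identities say that
$$\mathcal H(x^eG_j)=\frac{108^e\,m(e)}3\cdot\frac{f_j}{\Theta^4\cos6\psi}.\tag{11}$$

Continue (11) analytically to $x=-\xi<0$. There $\tau=\frac12+iy_+(\xi)$ with $y_+>1/\sqrt{12}$, and $d\xi/\xi=-2\pi\Theta^2\cos6\psi\,dy_+$. Put
$$Z_j=\xi^ez(-\xi),\qquad h_j=\xi^eG_j(-\xi)=3Z_j\,\theta u_0+u_0\,\theta Z_j,$$
$$\sigma_+=(y_+^2-\tfrac1{12})\,\Theta^2,\qquad\sigma=(y^2-\tfrac34)\,u_0^2 .$$
Then (11) gives
$$\int_0^\infty\sigma_+\,\mathcal Hh_j\,\frac{d\xi}\xi=\frac{2\pi}3\,108^e\,m(e)\,I_j.\tag{12}$$

**The adjoint.** The function $\sigma_+$ is the product of the two local eigensolutions at $\xi=\infty$ of the equation in (3). The function $\sigma$ is the same product for the equation of $U$. By Clausen's formula they are multiples of
$$\xi^{-1/2}{}_3F_2(\tfrac12,\tfrac12,\tfrac12;\tfrac56,\tfrac76;-1/\xi)\quad\text{and}\quad\xi^{-1/2}{}_3F_2(\tfrac12,\tfrac12,\tfrac12;\tfrac23,\tfrac43;-1/\xi),$$
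respectively. Applying $\mathcal H^*$ termwise and continuing analytically shows that $\mathcal H^*\sigma_+$ is a multiple of $\sigma$. As $\xi\to0$, both $\sigma_+$ and $\sigma$ are asymptotic to $(\log\xi)^2/4\pi^2$. By dominated convergence, the multiple is $m(0)=1/\sqrt3$.

We have $h_j=O(\xi^{1/4})$ on $(0,\infty)$, so Fubini's theorem applies to (12). Integrate by parts, with vanishing boundary terms, and use (7). The left side of (12) becomes
$$\frac1{\sqrt3}\int_0^\infty\sigma h_j\,\frac{d\xi}\xi=\frac1{\sqrt3}\int_0^\infty Z_j\,(2\sigma\,\theta u_0-u_0\,\theta\sigma)\,\frac{d\xi}\xi=\frac1{\sqrt3\,\pi}\int_0^\infty\frac{u_1Z_j}{\sqrt{1+\xi}}\,\frac{d\xi}\xi.\tag{13}$$

**The constants.** Gauss's connection formula gives $\xi^{1/4}u_0(1/\xi)=C_1Z_1-C_2Z_2$, where
$$C_1=\frac{\Gamma(\frac13)}{\Gamma(\frac5{12})\Gamma(\frac{11}{12})},\qquad C_2=-\frac{\Gamma(-\frac13)}{\Gamma(\frac1{12})\Gamma(\frac7{12})}.$$
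The eigensolutions at the elliptic point are $u_1\pm\frac{\sqrt3}2u_0$, and the one with the minus sign decays faster. Hence
$$C_jZ_j(\xi)=\frac{\xi^{1/4}}{\sqrt3}\Big(u_1-(-1)^j\tfrac{\sqrt3}2u_0\Big)(1/\xi).$$
The duplication and reflection formulas give $108^e\,m(e)\,C_j=6\sqrt6/\pi$ for both $j$. Multiplying (12) and (13) by $C_j$ proves the lemma. ∎

Lemmas 9 and 10, together with $A_{11}=\frac74A_{00}$, give
$$A_{00}=\frac{6\sqrt2}\pi L(f,2),\qquad A_{10}=\frac3{\sqrt2}L(f,1).$$
Substituting these into Lemma 7 proves Theorem B. ∎
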